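# A SHORT PROOF THAT MULTI-CLASS QUEUEING NETWORKS CONVERGE TO PROPORTIONAL FAIRNESS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider closed multi-class networks of single-server queues with a product form stationary distribution. Walton proved, using large deviations, convex duality and state space collapse, that their throughput converges to the proportionally fair allocation as the population grows. We prove this theorem with one application of the Cauchy–Schwarz inequality, which shows that mean queueing delays serve as approximate shadow prices at every population size. The proof gives an explicit error bound, and the order of this bound cannot be improved.

The large deviation principle and the collapse of the state space are no longer needed as intermediate steps. We derive both separately from the same integral formula.

*AMS subject classifications.* Primary 60K25; secondary 60F10, 90B22.

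*Key words and phrases.* Multi-class queueing network, proportional fairness, product form, shadow prices, bandwidth sharing.

## 1. Introduction

In this paper we show that a queueing network nearly solves an optimization problem by exhibiting a nearly optimal dual solution. Electrical networks offer a familiar instance of the method. To show that a flow dissipates almost the least possible energy, one writes down a potential and checks that the bounds from Thomson's and Dirichlet's principles almost meet; see Doyle and Snell [4]. In a queueing network, throughput takes the place of current and delay takes the place of potential difference. We will find that the two bounds differ by at most the number of queues, however many packets are present.

Our main result, Theorem 4.1, concerns a closed network with $J$ queues and $I$ routes. It compares the stationary throughput $\Lambda^{\rm SN}$ with the proportionally fair allocation $\Lambda^{\rm PF}$. For every vector of proportions $n$ and every route $i$ with $\lfloor hn_i\rfloor\ge1$,

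$$
\bigl|\Lambda_i^{\rm SN}(\lfloor hn\rfloor)-\Lambda_i^{\rm PF}(n)\bigr|\le\Bigl(\min_{j\in i}C_j\Bigr)\sqrt{\frac{I+J}{\lfloor hn_i\rfloor}},
$$

where $C_j$ is the capacity of queue $j$. Letting $h\to\infty$ gives Theorem 7.2 of Walton [15], with no additional assumptions.

The idea that delays should act as Lagrange multipliers is due to Schweitzer [14], Kelly [6] and Massoulié and Roberts [10]. For these networks it gives a heuristic argument only. Pittel [12] analyzed the stationary distribution when its limiting mode is unique. Walton [15] gave the first general proof. It proceeds through a large deviation principle, the dual of its rate function, a description of the minimizing states, concentration on those states and finally Little's law.

Later work includes the review of Kelly, Massoulié and Walton [8], and the study of non-bottleneck queues and fluid limits by Anselmi, D'Auria and Walton [1]. Walton [16], following Massoulié [9], has a short argument identifying the limit of any insensitive, maximum stable allocation. That argument assumes the limit exists, and [16] shows that the assumption cannot be dropped in that generality.

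We turn the heuristic itself into a proof. The tool is the integral formula of McKenna and Mitra [11] for the normalizing constant, which we rederive in a few lines. This formula is usually a starting point for asymptotic expansions. Casale [3], for instance, applies Laplace's method to a version of it, after perturbing the network so that the integrand has a unique interior peak. We never locate a peak, and use only the log-convexity of moments. The other ingredients are standard, and are credited where they appear. We are not aware of an earlier proof along these lines, or of an earlier statement of the bound above.

Our second aim is to give short proofs of the companion results, Theorems 6.1 and 7.1 of [15]. That paper also proves a separation of time scales for open networks, its Theorem 3.1. This is independent of the link with proportional fairness and we do not revisit it.

### 1.1. Organization

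The next subsection fixes notation. Section 2 describes the queueing model and its normalizing constant. Section 3 proves the inequality between throughput and delay, and Section 4 deduces the main theorem, whose proof is then complete. Section 5 treats large deviations and state space collapse. The Appendix shows that the rate of convergence is sharp.

### 1.2. Notation: Routes, capacities and proportional fairness

Let $\mathcal J$ be a set of $J$ queues, with capacities $C_j\in(0,\infty)$. Let $\mathcal I$ be a set of $I$ routes, each a nonempty subset of $\mathcal J$. Put $\mathcal K=\{(j,i):i\in\mathcal I,\ j\in i\}$ and $K=|\mathcal K|$. We write $k\in\mathbb Z_+^I$ for a vector of populations and $n\in\mathbb R_+^I$ for a vector of proportions. Also $|n|=\sum_in_i$, integer parts are taken componentwise, $e_i$ and $e_{ji}$ are unit vectors, and $0\log0=0$.

The set of *feasible* allocations is

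$$
\mathcal C=\Bigl\{x\in\mathbb R_+^I:\sum_{i\ni j}x_i\le C_j\ \ \forall j\in\mathcal J\Bigr\}.
$$

The *proportionally fair* allocation $\Lambda^{\rm PF}(n)$ is the unique maximizer of $\sum_in_i\log x_i$ over $\mathcal C$ that has $x_i=0$ whenever $n_i=0$. Its other components are positive.

Take $x=\Lambda^{\rm PF}(n)$ and $y\in\mathcal C$. The objective has a nonpositive derivative at $x$ in the direction $y-x$, so

$$
\sum_{i:n_i>0}n_i\frac{y_i}{x_i}\le|n|. \tag{1.1}
$$

This is the form in which Kelly [7] defined proportional fairness.

## 2. A closed queueing model

Suppose $k_i$ packets circulate around route $i$, visiting its queues in a fixed order. Each visit requires an independent exponential amount of service with mean 1. Queue $j$ works at total rate $C_j$, under any of the route-blind disciplines of Kelly [5], Section 3.1. As in [15], the resulting Markov chain is assumed irreducible.

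Let $M_{ji}$ count the route $i$ packets at queue $j$. For $m\in\mathbb R_+^K$ write $m_j=\sum_{i\ni j}m_{ji}$, and similarly $M_j$. The vector $M$ takes values in

$$
S(k)=\Bigl\{m\in\mathbb Z_+^K:\sum_{j\in i}m_{ji}=k_i\ \ \forall i\in\mathcal I\Bigr\}.
$$

By the classical product form theorem ([5], Section 3.4; see also [2]), its stationary distribution is $\mathbb P_k(M=m)=w(m)/B_k$, where

$$
w(m)=\prod_{j\in\mathcal J}\frac{m_j!}{C_j^{m_j}\prod_{i\ni j}m_{ji}!},\qquad B_k=\sum_{m\in S(k)}w(m).
$$

Moreover, given $M$, all orderings of the packets within a queue are equally likely. The stationary throughput of route $i$ at queue $j\in i$ is therefore $C_j\mathbb E_k[M_{ji}/M_j]$, where $0/0=0$.

Following [15], define the *spinning allocation* by $\Lambda_i^{\rm SN}(k)=B_{k-e_i}/B_k$ if $k_i>0$, and $\Lambda_i^{\rm SN}(k)=0$ otherwise. The following well-known fact identifies it with the throughput.

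**Lemma 2.1.** *For all $(j,i)\in\mathcal K$, $\Lambda_i^{\rm SN}(k)=C_j\mathbb E_k[M_{ji}/M_j]$. Hence $\Lambda^{\rm SN}(k)\in\mathcal C$.*

*Proof.* Both sides vanish if $k_i=0$. Otherwise $m\mapsto m-e_{ji}$ is a bijection from $\{m\in S(k):m_{ji}>0\}$ to $S(k-e_i)$, and $w(m-e_{ji})=C_j(m_{ji}/m_j)\,w(m)$. Summing over $m$ gives the identity. Summing the identity over $i\ni j$ gives feasibility. □

We now write $B_k$ as a moment. Let $Q_j$, $j\in\mathcal J$, be independent exponential random variables with rates $C_j$, and put

$$
T_i=\sum_{j\in i}Q_j,\qquad W_k=\prod_{i\in\mathcal I}\frac{T_i^{k_i}}{k_i!},\qquad q_j(k)=\frac{1+\mathbb E_kM_j}{C_j}.
$$

The first identity below is the formula of McKenna and Mitra [11].

**Lemma 2.2.** *$\mathbb EW_k=B_k$, and $\mathbb E[Q_jW_k]=q_j(k)B_k$ for all $j\in\mathcal J$.*

*Proof.* The multinomial theorem, applied to each $T_i^{k_i}$, gives

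$$
W_k=\sum_{m\in S(k)}\prod_{j\in\mathcal J}\frac{Q_j^{m_j}}{\prod_{i\ni j}m_{ji}!}.
$$

Since $\mathbb EQ_j^r=r!/C_j^r$, the term indexed by $m$ has mean $w(m)$. An extra factor $Q_j$ multiplies this mean by $(m_j+1)/C_j$. □

## 3. Relating queueing delays to shadow prices

We may think of $q_j(k)$ as the time queue $j$ would take, on average, to serve one more packet along with those already there. The next proposition says that these delays come close to satisfying the Kuhn–Tucker conditions for proportional fairness.

**Proposition 3.1.** *For all $k\in\mathbb Z_+^I$,*

$$
\sum_{j\in\mathcal J}C_jq_j(k)=|k|+J, \tag{3.1}
$$

$$
k_i\le\Lambda_i^{\rm SN}(k)\sum_{j\in i}q_j(k)\qquad\forall i\in\mathcal I. \tag{3.2}
$$

*Proof.* Equation (3.1) holds because $\sum_jM_j=|k|$. For (3.2) we may assume $k_i>0$. Then $k_iW_k/T_i=W_{k-e_i}$. By the Cauchy–Schwarz inequality and Lemma 2.2,

$$
k_iB_k^2=k_i(\mathbb EW_k)^2\le k_i\,\mathbb E\Bigl[\frac{W_k}{T_i}\Bigr]\,\mathbb E[T_iW_k]=B_{k-e_i}\,B_k\sum_{j\in i}q_j(k).
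$$

Divide by $B_k^2$. □

**Remark 1.** For $k_i>0$, the mean value analysis of Reiser and Lavenberg [13] gives the exact relation $k_i=\Lambda_i^{\rm SN}(k)\sum_{j\in i}q_j(k-e_i)$. Here each route sees its own vector of delays, whereas Lagrange multipliers must be common to all routes. This is one gap in the argument of [6, 10, 14], and (3.2) closes it at the cost of an inequality. The other gap is that complementary slackness fails. We will not need it, since (3.1) can be used in its place.

## 4. Limit to proportional fairness

We can now prove the main theorem. As is usual in stability arguments for variational inequalities, we test each of two allocations against the other and add the results.

**Theorem 4.1.** *Let $n\in\mathbb R_+^I$ and $h>0$. Put $k=\lfloor hn\rfloor$, $x=\Lambda^{\rm PF}(n)$ and $y=\Lambda^{\rm SN}(k)$. Then*

$$
\sum_{i:k_i>0}k_i\frac{(x_i-y_i)^2}{x_iy_i}\le I+J. \tag{4.1}
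$$

*In particular, for all $n\in\mathbb R_+^I$ and $i\in\mathcal I$,*

$$
\Lambda_i^{\rm SN}(\lfloor hn\rfloor)\xrightarrow[h\to\infty]{}\Lambda_i^{\rm PF}(n).
$$

*Proof.* If $k_i>0$, then both $x_i$ and $y_i$ are positive. Using in turn (3.2), the feasibility of $x$ and (3.1),

$$
\sum_{i:k_i>0}k_i\frac{x_i}{y_i}\le\sum_{i}x_i\sum_{j\in i}q_j(k)=\sum_jq_j(k)\sum_{i\ni j}x_i\le|k|+J.
$$

By Lemma 2.1, $y$ is feasible. So (1.1) and $k_i\le hn_i<k_i+1$ give

$$
\sum_{i:k_i>0}k_i\frac{y_i}{x_i}\le h|n|\le|k|+I.
$$

Adding these inequalities and subtracting $2|k|$ gives (4.1).

Feasibility also gives $x_i,y_i\le\min_{j\in i}C_j$. Hence, when $k_i>0$,

$$
|x_i-y_i|\le\Bigl(\min_{j\in i}C_j\Bigr)\sqrt{\frac{I+J}{k_i}}.
$$

If $n_i>0$, the right-hand side tends to zero as $h\to\infty$. If $n_i=0$, then $x_i=y_i=0$ for every $h$. □

**Remark 2.** Suppose the queues are processor sharing and route $i$ packets require mean service $a_{ji}>0$ at queue $j$, as in [1, 2]. Then $w(m)$ gains a factor $\prod a_{ji}^{m_{ji}}$, and the constraints become $\sum_{i\ni j}a_{ji}x_i\le C_j$. Taking $T_i=\sum_{j\in i}a_{ji}Q_j$, the same proof gives (4.1).

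## 5. Large deviations and state space collapse

This section is not used in the proof of Theorem 4.1. Its statements are those of [15], Sections 6 and 7. For $n\in\mathbb R_+^I$ and $m\in\mathbb R_+^K$ define

$$
V(n)=\max_{x\in\mathcal C}\sum_in_i\log x_i,\qquad\beta(m)=\sum_{(j,i):m_{ji}>0}m_{ji}\log\frac{m_{ji}C_j}{m_j}.
$$

Both functions are positively homogeneous, and $\beta$ is continuous. Let $\bar S(n)$ be the set of $m\in\mathbb R_+^K$ with $\sum_{j\in i}m_{ji}=n_i$ for all $i$, and let

$$
\mathcal M(n)=\bigl\{m\in\bar S(n):m_{ji}C_j=m_j\Lambda_i^{\rm PF}(n)\ \ \forall(j,i)\in\mathcal K\bigr\}.
$$

Write $x=\Lambda^{\rm PF}(n)$. The Kuhn–Tucker theorem, applied to the routes with $n_i>0$, gives $p\in\mathbb R_+^J$ such that

$$
x_i\sum_{j\in i}p_j=n_i\quad\forall i\in\mathcal I,\qquad p_j\sum_{i\ni j}x_i=p_jC_j\quad\forall j\in\mathcal J. \tag{5.1}
$$

Summing these relations shows that $\sum_jC_jp_j=|n|$.

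**Lemma 5.1.** *The minimum of $\beta$ over $\bar S(n)$ is $V(n)$, and the set of minimizers is $\mathcal M(n)$.*

*Proof.* For $m\in\bar S(n)$ put $u_{ji}=m_jx_i/C_j$, which is positive whenever $m_{ji}$ is. We have $s\log(s/t)\ge s-t$, with equality only if $s=t$. Therefore

$$
\beta(m)-V(n)=\sum_{(j,i):m_{ji}>0}m_{ji}\log\frac{m_{ji}}{u_{ji}}\ge\sum_{(j,i)\in\mathcal K}(m_{ji}-u_{ji})\ge0,
$$

where the last step uses $x\in\mathcal C$. The left-hand side vanishes exactly when $m=u$, that is, when $m\in\mathcal M(n)$. This set is nonempty, since by (5.1) it contains $m_{ji}=p_jx_i$. □

**Lemma 5.2.** *For all $m\in\mathbb Z_+^K$, $k\in\mathbb Z_+^I$ and $n\in\mathbb R_+^I$,*

$$
w(m)\le e^{-\beta(m)},\qquad B_k\le(|k|+1)^Ke^{-V(k)},\qquad\liminf_{h\to\infty}\frac1h\log B_{\lfloor hn\rfloor}\ge-V(n).
$$

*Proof.* The quantity $w(m)e^{\beta(m)}$ is a product of multinomial probabilities, one for each nonempty queue, so it is at most 1. The second bound follows from this, Lemma 5.1 and $|S(k)|\le(|k|+1)^K$.

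For the third, consider the event that $Q_j\ge hp_j$ for all $j$. It has probability $e^{-h|n|}$, and on it $T_i\ge hn_i/x_i$ whenever $n_i>0$. With $k=\lfloor hn\rfloor$, Lemma 2.2 gives

$$
B_k\ge\prod_{i:n_i>0}x_i^{-k_i}\cdot\frac{e^{-hn_i}(hn_i)^{k_i}}{k_i!}.
$$

By Stirling's formula, each Poisson probability in this product is $e^{o(h)}$. □

Now take loads $\rho\in(0,\infty)^I$ with $\sum_{i\ni j}\rho_i<C_j$ for all $j$. In the corresponding open network, the stationary population $N$ has distribution

$$
\mathbb P(N=k)=B^{-1}B_k\prod_i\rho_i^{k_i},
$$

where $B$ is a normalizing constant. Given $N=k$, the queue state $M$ has distribution $\mathbb P_k$.

**Theorem 5.1.** *As $h\to\infty$, $N/h$ obeys a large deviation principle on $\mathbb R_+^I$ with speed $h$ and good rate function*

$$
\alpha_\rho(n)=\max_{x\in\mathcal C}\sum_in_i\log\frac{x_i}{\rho_i}=\min_{m\in\bar S(n)}\sum_{(j,i):m_{ji}>0}m_{ji}\log\frac{m_{ji}C_j}{m_j\rho_i}.
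$$

*Proof.* Both expressions equal $V(n)-\sum_in_i\log\rho_i$, the second by Lemma 5.1. The maximum equals the supremum over strictly positive $x\in\mathcal C$, so $\alpha_\rho$ is a supremum of linear functions and is lower semicontinuous. Choose $\eta>0$ with $e^\eta\rho\in\mathcal C$. Then $\alpha_\rho(n)\ge\eta|n|$, so the level sets are compact.

If $n$ lies in an open set $G$, then $\lfloor hn\rfloor/h\in G$ for large $h$. Lemma 5.2 then gives $\liminf_hh^{-1}\log\mathbb P(N/h\in G)\ge-\alpha_\rho(n)$.

For the upper bound, take a nonempty closed set $F$, put $a=\inf_F\alpha_\rho$ and let $0<\delta<1$. If $k/h\in F$, then $\alpha_\rho(k)\ge(1-\delta)ha+\delta\eta|k|$. By Lemma 5.2,

$$
\mathbb P(N/h\in F)\le B^{-1}e^{-(1-\delta)ha}\sum_{k\in\mathbb Z_+^I}(|k|+1)^Ke^{-\delta\eta|k|}.
$$

The sum is finite and does not depend on $h$. Take logarithms, divide by $h$, and let $h\to\infty$ and then $\delta\to0$. □

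**Theorem 5.2.** *For all $n\in\mathbb R_+^I$ and $\varepsilon>0$,*

$$
\mathbb P_{\lfloor hn\rfloor}\bigl(\operatorname{dist}(M/h,\mathcal M(n))\ge\varepsilon\bigr)\xrightarrow[h\to\infty]{}0.
$$

*Proof.* Let $A_h\subset S(\lfloor hn\rfloor)$ be the set of states in this event. The points $m/h$ with $m\in A_h$ are uniformly bounded. As $h\to\infty$ they can accumulate only in the compact set

$$
\{m\in\bar S(n):\operatorname{dist}(m,\mathcal M(n))\ge\varepsilon\},
$$

on which $\beta>V(n)$ by Lemma 5.1. Since $\beta$ is continuous and homogeneous, there is $\delta>0$ such that $\beta(m)\ge h(V(n)+\delta)$ for all $m\in A_h$ and all large $h$. By Lemma 5.2,

$$
\mathbb P_{\lfloor hn\rfloor}(M\in A_h)\le\frac{(h|n|+1)^Ke^{-h(V(n)+\delta)}}{B_{\lfloor hn\rfloor}}\le e^{-\delta h+o(h)}.\qquad\square
$$

## APPENDIX

### A.1. Sharpness of the rate of convergence

Take two queues with $C_1=2$ and $C_2=1$, two routes $a=\{1,2\}$ and $b=\{1\}$, and $n=(1,1)$. Then $\Lambda^{\rm PF}(n)=(1,1)$. For integer $h\ge1$ and $k=(h,h)$, a state is determined by the number $s$ of route $a$ packets at queue 1. Hence

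$$
B_k=\sum_{s=0}^h\binom{h+s}{h}2^{-(h+s)}=1.
$$

Indeed, half of this sum is the probability that a fair coin shows its $(h+1)$st head within $2h+1$ tosses, which is $1/2$. Queue 2 is empty exactly when $s=h$, so Lemma 2.1 gives

$$
\Lambda_a^{\rm PF}(n)-\Lambda_a^{\rm SN}(hn)=\mathbb P_k(M_2=0)=\binom{2h}{h}4^{-h}\sim\frac1{\sqrt{\pi h}}.
$$

The order $h^{-1/2}$ given by Theorem 4.1 is therefore attained.
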